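\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Projective rigidity of root systems]{On projective rigidity of root systems\\ of Coxeter systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dyer's conjugacy theorem for abstract root bases takes as given the action of a Coxeter group on its roots and a relation of betweenness. We show that, for irreducible Coxeter systems of any rank at least three, collinearity of reflections already determines the group. For indefinite systems, every non-degenerate injective map to another root system which preserves collinearity comes from an isomorphism onto a reflection subgroup. Outside types $H_3$ and $H_4$, the conjugacy theorem extends to all these maps under a necessary and sufficient condition on the infinite bonds.
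\end{abstract}

\maketitle

\section*{Introduction}

An irreducible root system has essentially one root basis. In finite rank, any two are conjugate up to sign, by work of H\'ee \cite{Hee} and of Howlett, Rowley and Taylor \cite{HRT}. Dyer \cite[Theorem 1]{Dy} proved this for combinatorially defined root bases, and showed that a local form of it holds in infinite rank.

Dyer's theorem may be read as a description of the maps between two root systems which are bijective, commute with reflections and preserve betweenness. We weaken all three hypotheses. Commutation with reflections turns out to follow from preservation of collinearity, a relation which involves neither signs nor order. For indefinite systems, the map need not be surjective, and nothing need be assumed about closure of its image under reflections. Finally, preservation of betweenness may be replaced by a condition on the infinite bonds of the Coxeter graph, and may be omitted if there are none.

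To state the results, let $(W,S)$ be a Coxeter system with Coxeter matrix $(m_{rs})$ and set of reflections $T$. Let $\Phi\supseteq\Phi_+\supseteq\Pi$ be its standard roots, positive roots and simple roots, in the real vector space $V$ with basis $\Pi$. Call $(W,S)$ \emph{indefinite} if the standard quadratic form on $V$ takes a negative value. Every irreducible system is indefinite except for the finite ones, the affine ones, and those of types $A_\infty$, $A_{\infty,\infty}$, $B_\infty$, $D_\infty$. A root is \emph{between} $\alpha$ and $\beta$ if it lies in $\R_{\geq0}\alpha+\R_{\geq0}\beta$. A map $\lambda$ \emph{preserves betweenness} if $\lambda(\gamma)$ is between $\lambda(\alpha)$ and $\lambda(\beta)$ whenever $\gamma$ is between $\alpha$ and $\beta$. A permutation of $\Phi$ is \emph{locally inner} if, on the roots of each finitely generated reflection subgroup, it agrees with some element of $W$.

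We view reflections as points of the projective space of $V$. A \emph{line} of $T$ is the set of all reflections whose roots lie in the plane spanned by two non-proportional roots. If $(W',S')$ is another Coxeter system, with reflections $T'$ and roots $\Phi'$, a \emph{lineation} is an injective map $\theta\colon T\to T'$ which takes collinear triples to collinear triples, and whose image is not contained in a line. It is not required to preserve non-collinearity. A \emph{collineation} is a bijection which preserves collinearity in both directions. A reflection subgroup $H$ of $W'$ has a canonical set $\chi(H)$ of Coxeter generators, and we write $V_H$, $\Phi_H$, $\Pi_H$ for the standard objects attached to $(H,\chi(H))$.

\begin{maintheorem}\label{main}
Let $(W,S)$ be an irreducible Coxeter system of rank at least three, possibly infinite. Let $(W',S')$ be any Coxeter system, $\theta\colon T\to T'$ a lineation, and $H=\gen{\theta(T)}$. Assume either that $(W,S)$ is indefinite, or that $\theta$ maps each finite line onto a line (as every collineation does).
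\begin{enumerate}
\item[(a)] The map $\theta$ extends to a group isomorphism $W\to H$, and $\theta(T)=T'\cap H$.
\item[(b)] If $(W,S)$ is not of type $H_3$ or $H_4$, the following are equivalent:
\begin{enumerate}
\item[(i)] for all $r,s\in S$ with $m_{rs}=\infty$, the subgroup $\gen{\theta(r),\theta(s)}$ is parabolic in $(H,\chi(H))$;
\item[(ii)] $\theta$ lifts to a linear isometry $\lambda$ of $V$ onto $V_H$ with $\lambda(\Phi)=\Phi_H$;
\item[(iii)] $\theta$ lifts to a map $\Phi_+\to\Phi'$ which preserves betweenness.
\end{enumerate}
\item[(c)] If \textup{(ii)} holds, then $\theta$ matches the finite rank parabolic subgroups of $(W,S)$ with those of $(H,\chi(H))$. Unless one of these systems has type $A_\infty$ and the other has type $A_{\infty,\infty}$, they are isomorphic, and $\lambda(\Pi)=\pm\sigma(\Pi_H)$ for a locally inner permutation $\sigma$ of $\Phi_H$. If $S$ is finite, then $\sigma\in H$.
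\end{enumerate}
\end{maintheorem}

Here $\lambda$ is said to lift $\theta$ if $s_{\lambda(\alpha)}=\theta(s_\alpha)$. The situation of \cite{Dy} is that in which $H=W'$ and both (a) and (iii) are given from the outset. Our contribution is (a) and the implication (i)$\Rightarrow$(ii); part (c) then follows from Dyer's theorem. On the way to (a) we prove that any configuration of vectors, over any field, having the collinearities of $T$ is a linear image of the roots of a reflection representation (Theorem \ref{linear}). One consequence is that the real root systems of \cite[Section 2]{Dy} account for all real realizations of betweenness with independent simple roots (Corollary \ref{real}).

The closest earlier results are the following. In \cite[Lemmas 1.37 and 1.45]{Dy}, the reflections are recovered from signs and betweenness by counting roots within one plane. Dutour Sikiri\'c, Felikson and Tumarkin \cite{DFT} determined the collineations of finite root systems, case by case and partly by computer. They found that these preserve all linear dependences, and asked whether this persists for infinite Coxeter groups. By Theorem \ref{main} it does for irreducible systems without infinite bonds, while Example \ref{exDFT} shows that it fails in general. Realizations of finite root matroids of rank three are treated in \cite{SV}, and oriented matroid structures on infinite root systems, with $W$-invariance assumed, in \cite{DW}. As for (b), the case of finite rank without infinite bonds is a theorem of Caprace and M\"uhlherr \cite{CMu}, to which we reduce the general case. Related conjugacy criteria, in finite rank and with a further hypothesis on angles, are due to Caprace and Minasyan \cite{CMi} and Fioravanti \cite{Fi}. If (i) is omitted, $\theta(S)$ can be any set of Coxeter generators of $H$ consisting of reflections; in finite rank these are described by \cite{MM} and \cite{Fi}.

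Section 1 gathers the facts about roots which we need. Section 2 treats realizations of collinearity by vectors. Part (a) of Theorem \ref{main} is proved in Section 3, and parts (b) and (c) in Section 4. Appendix A shows by examples that the hypotheses cannot be dropped, and records two points which we leave open.

\section{Collinearity in root systems}

\subsection{}
Our general references are \cite{Hum} and \cite{BB}. The positive root of $t\in T$ is denoted $\alpha_t$. The form on $V$ is given by $(\alpha_r,\alpha_s)=-\cos(\pi/m_{rs})$ for $r,s\in S$, so that roots are unit vectors and $s_\alpha(v)=v-2(v,\alpha)\alpha$. Two distinct reflections $r,t$ lie on a unique line, and this line contains $trt$. They commute iff their roots are orthogonal. Conjugation by elements of $W$ permutes the lines. A \emph{subspace} of $T$ is a subset which contains the line through any two of its points.

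\subsection{}\label{facts}
We use the following known facts. For (a)--(c) see \cite{Dy1} and \cite[1.18--1.22, 1.44, 3.1]{Dy}; for (d) see \cite[Remark 3.2]{Dy2}; for (e) see \cite{BH} or \cite[Section 4.5]{BB}. Let $H$ be a reflection subgroup of $W$.
\begin{enumerate}
\item[(a)] The reflections of $(H,\chi(H))$ are the elements of $T\cap H$. If $R\subseteq T$ generates $H$, then $|\chi(H)|\leq|R|$, and each element of $T\cap H$ is $H$-conjugate to an element of $R$.
\item[(b)] One has $S\cap H\subseteq\chi(H)$, and $w\chi(w^{-1}Hw)w^{-1}$ is $H$-conjugate to $\chi(H)$ for all $w\in W$. For distinct $r,s\in\chi(H)$, the number $(\alpha_r,\alpha_s)$ equals $-\cos(\pi/m)$ if $rs$ has finite order $m$, and is at most $-1$ otherwise.
\item[(c)] The set $\{\alpha\in\Phi\mid s_\alpha\in H\}$ is in bijection with $\Phi_H$, compatibly with reflections, signs, positivity and betweenness.
\item[(d)] The lines of $T$ are the sets of reflections of the maximal dihedral reflection subgroups.
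\item[(e)] If $S$ is finite, only finitely many numbers in $(-1,1)$ are of the form $(\alpha,\beta)$ with $\alpha,\beta\in\Phi$.
\end{enumerate}
By (d), the lines depend only on the pair $(W,T)$. Each line $L$ has two points $a,b$, its \emph{canonical generators}, such that every point of $L$ is $\gen{a,b}$-conjugate to $a$ or $b$, and has its positive root between $\alpha_a$ and $\alpha_b$. They do not commute if $|L|\geq3$.

The next lemma is also known; we include the short proof.

\begin{lemma}\label{discrete}
A bounded subset of a finite-dimensional subspace of $V$ contains only finitely many roots.
\end{lemma}

\begin{proof}
Passing to a standard parabolic subgroup, assume that $S$ is finite. By \ref{facts}(e), there is a least positive inner product $\kappa$ of two roots. For $\beta\in\Phi_+\setminus\Pi$, there is $\alpha\in\Pi$ with $(\beta,\alpha)>0$. Then $s_\alpha(\beta)$ is positive, and its height (the sum of its coordinates) is less than that of $\beta$ by at least $2\kappa$. So a positive root of height $h$ is obtained from a simple root by at most $h/2\kappa$ simple reflections.
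\end{proof}

\begin{lemma}\label{irred}
Let $(W,S)$ be irreducible.
\begin{enumerate}
\item[(a)] Given two roots, there is a root orthogonal to neither.
\item[(b)] If $X$ is a proper subspace of $T$ and $t\in X$, some $r\in T\setminus X$ does not commute with $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Join two roots if they are not orthogonal. The resulting graph is connected, since $\Pi$ is connected and no root is orthogonal to all of $\Pi$. If $\alpha,\beta,\gamma,\delta$ were consecutive vertices of a shortest path, then $s_\beta(\gamma)$ would be joined to both $\alpha$ and $\delta$, giving a shorter path. This proves (a).

For (b), take $u\notin X$. We are done unless $u$ commutes with $t$. In that case choose $r$ with $\alpha_r$ orthogonal to neither $\alpha_t$ nor $\alpha_u$. The reflections $r$ and $uru$ are distinct, and neither commutes with $t$. Their line contains $u$, so one of them lies outside $X$.
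\end{proof}

The graph in this proof is disconnected when $(W,S)$ is reducible. Thus irreducibility also depends only on $(W,T)$.

\begin{lemma}\label{far}
Let $(W,S)$ be irreducible and indefinite. For any $t,u\in T$ there is $r\in T$ such that $rt$ and $ru$ both have infinite order.
\end{lemma}

\begin{proof}
We may assume that $S$ is finite. Call a root $\gamma$ hyperbolic if $|(\gamma,\gamma')|>1$ for some root $\gamma'$. Suppose first that no root is hyperbolic. Then the image of $\Phi$ in the quotient of $V$ by its radical is a bounded, $W$-stable spanning set. So $W$ acts on this quotient through a bounded group, and preserves a positive definite form there. Let $B$ be the pullback of that form to $V$. Invariance under $s_\alpha$ gives $B(v,\alpha)=(v,\alpha)B(\alpha,\alpha)$. By symmetry and irreducibility, $B(\alpha,\alpha)$ is independent of $\alpha\in\Pi$. Hence $B$ is a positive multiple of the standard form, which contradicts indefiniteness.

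Now let $|(\gamma,\gamma')|>1$ and put $\tau=s_\gamma s_{\gamma'}$. On the plane spanned by $\gamma,\gamma'$, the element $\tau$ has real eigenvalues $\mu>1$ and $\mu^{-1}$; in particular, it has infinite order. If a root $\alpha$ is not orthogonal to $\gamma$, then $(\tau^n\gamma,\alpha)=x\mu^n+y\mu^{-n}$ for constants $x,y$ with $x+y\neq0$. By \ref{facts}(e), $x\neq0$. Therefore
\[
|(\tau^n\gamma,\alpha)|>1\quad\text{for all large }n.
\]
So every root not orthogonal to a hyperbolic root is hyperbolic, and by \ref{irred}(a) all roots are hyperbolic. Choose $\gamma$ orthogonal to neither $\alpha_t$ nor $\alpha_u$, and let $r$ be the reflection in $\tau^n\gamma$ for $n$ large.
\end{proof}

\begin{lemma}\label{extend}
Let $\varphi$ be a map from $T$ to a group $G$ such that $\varphi(t)^2=1$ and $\varphi(trt)=\varphi(t)\varphi(r)\varphi(t)$ for all $r,t\in T$.
\begin{enumerate}
\item[(a)] The map $\varphi$ extends to a homomorphism $W\to G$.
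\item[(b)] Suppose that $(W,S)$ is irreducible, that $G$ acts linearly on a real vector space, and that the $(-1)$-eigenspaces of the $\varphi(t)$ are one-dimensional and pairwise distinct. Then this homomorphism is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction, $\varphi$ is multiplicative on palindromic words of odd length in $S$. The Coxeter relation $(rs)^m=1$ may be written $(rs)^{m-1}r=s$, and every reflection is such a palindrome. This gives (a).

In (b), an element $w$ of the kernel commutes with all reflections, so $w(\alpha)=\pm\alpha$ for every root $\alpha$. The sign is the same for non-orthogonal roots, and hence is constant. If $w\neq1$, then $w$ acts as $-1$. In that case $W$ is finite, and the involution $w$ is a product $t_1\cdots t_k$ of distinct commuting reflections (see \cite[1.12]{Hum}). For $i>1$, the element $\varphi(t_i)$ preserves the $(-1)$-eigenspace of $\varphi(t_1)$, and must act trivially on it. So $\varphi(w)$ acts on it by $-1$, a contradiction.
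\end{proof}

\section{Linear realizations}

Throughout this section $(W,S)$ is irreducible and $K$ is an arbitrary field.

\subsection{}\label{realization}
A \emph{realization} of $T$ in a $K$-vector space $E$ is a family $(v_t)_{t\in T}$ in $E$ such that
\begin{enumerate}
\item[(i)] $v_r$ and $v_t$ are linearly independent for $r\neq t$;
\item[(ii)] for each line $L$, the span $E_L$ of $\{v_r\mid r\in L\}$ has dimension two;
\item[(iii)] the whole family spans a space of dimension at least three.
\end{enumerate}
No action of $W$ on $E$ is assumed. For a line $L$, the set $X_L=\{r\in T\mid v_r\in E_L\}$ is a proper subspace of $T$. It contains $L$, and may be larger.

If $r\neq t$, then $trt$ is a point other than $t$ of the line through $r$ and $t$. So there is a unique $f_t(r)\in K$ with
\begin{equation}\label{deff}
K\bigl(v_r+f_t(r)v_t\bigr)=Kv_{trt}.
\end{equation}
It vanishes iff $r$ commutes with $t$. We put $f_t(t)=-2$, so that \eqref{deff} holds for $r=t$ too.

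\begin{proposition}\label{lines}
For every $t\in T$ and every line $L$, there is a linear form on $E_L$ which takes the value $f_t(r)$ at $v_r$ for all $r\in L$.
\end{proposition}

We denote this form by $f_t$ as well. By \eqref{deff}, whenever it exists, the map
\begin{equation}\label{persp}
g_{t,L}\colon E_L\to E_{tLt},\qquad v\mapsto v+f_t(v)v_t,
\end{equation}
is a linear isomorphism taking $Kv_r$ to $Kv_{trt}$ for all $r\in L$.

\begin{proof}
There is nothing to prove if $|L|=2$, so let $|L|\geq3$.

\emph{Case 1: $t\notin X_L$.} By \eqref{deff}, $E_L+Kv_t=E_{tLt}+Kv_t$, and this space has dimension three. Hence
\begin{equation}\label{outside}
t\notin X_L\ \Longrightarrow\ t\notin X_{tLt}.
\end{equation}
Thus $E_{tLt}$ is a complement to $Kv_t$ in $E_L\oplus Kv_t$. It is therefore the graph of a linear form on $E_L$, and this form has the required values.

\emph{Case 2: $t\in L$.} We express conjugation by $t$ on $L$ as a product of three perspectivities. By \ref{irred}(b), choose $r\notin X_L$ not commuting with $t$. Put $u=trt$, $L_1=rLr$ and $L_2=tL_1t$. Since $utr=t$, we have $uL_2u=L$. We claim that
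\[
t\notin X_{L_1},\qquad u\notin X_{L_2}.
\]
If $t$ were in $X_{L_1}$, this subspace would contain the distinct points $t$ and $rtr$, and hence $r$, contrary to \eqref{outside}. Also $u\notin X_L$ by \eqref{deff}, so $u\notin X_{L_2}$ by \eqref{outside}.

By Case 1, the composite $g=g_{u,L_2}\,g_{t,L_1}\,g_{r,L}$ is defined. It is an automorphism of $E_L$ taking $Kv_x$ to $Kv_{txt}$ for all $x\in L$. Rescale $g$ so that it acts trivially on $E_L/Kv_t$. Then $g(v)=v+\phi(v)v_t$ for a linear form $\phi$, and $\phi(v_x)=f_t(x)$ for $x\in L\setminus\{t\}$. Now $g^2$ has three pairwise independent eigenvectors, so it is a scalar, and hence is the identity. This means that
\[
\phi(v)\bigl(2+\phi(v_t)\bigr)=0\qquad(v\in E_L).
\]
At most one point of $L\setminus\{t\}$ commutes with $t$, so $\phi\neq0$. Therefore $\phi(v_t)=-2$.

\emph{Case 3: $t\in X_L\setminus L$.} Let $a,b$ be the canonical generators of $L$, and choose $c\notin X_L$ not commuting with $b$. Let $\phi$ be the linear form on $F=E_L\oplus Kv_c$ with $\phi(v_x)=f_t(x)$ for $x=a,b,c$. Put
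\[
Y=\{x\in T\mid v_x\in F,\ \phi(v_x)=f_t(x)\}.
\]
It suffices to show that $L\subseteq Y$.

Call a line $M$ transverse if it meets $L$ and is not contained in $X_L$. Then $E_M\cap E_L=Kv_x$ for some $x\in L$, so $M\cap X_L=\{x\}$. Since $x\neq t$ and $v_t\in E_L$, we have $t\notin X_M$. By Case 1, a transverse line with two points in $Y$ is contained in $Y$.

Let $\mathcal M$ be the set of transverse lines which are contained in $Y$ and have at least three points. The line through $b$ and $c$ belongs to $\mathcal M$. The roots of $c$ and $bcb$ span a plane containing $\alpha_b$, so one of these two reflections does not commute with $a$. The line joining it to $a$ also belongs to $\mathcal M$.

Now let $M\in\mathcal M$ and $x\in\{a,b\}$, and take two points $z,z'$ of $M\setminus X_L$. The lines joining $x$ to $z$ and to $z'$ are transverse, so they lie in $Y$. Hence $xzx$ and $xz'x$ lie in $Y\setminus X_L$. It follows that $xMx$ is transverse and has two points in $Y$, so $xMx\in\mathcal M$. Thus the union of the members of $\mathcal M$ contains $a$ and $b$ and is stable under conjugation by $\gen{a,b}$. It therefore contains $L$.
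\end{proof}

The space $\widetilde E$ in the next result is the one used to define formal arrangements in \cite{FR}.

\begin{theorem}\label{linear}
Let $(v_t)$ be a realization of $T$ in $E$. There are a realization $(e_t)$ in a space $\widetilde E$, a linear map $\pi\colon\widetilde E\to E$ with $\pi(e_t)=v_t$, and a representation $\rho$ of $W$ on $\widetilde E$, such that:
\begin{enumerate}
\item[(a)] for $t\in T$, one has $\rho(t)e=e+f_t(e)e_t$, where $f_t$ is a linear form with $f_t(e_t)=-2$;
\item[(b)] $\rho(w)Ke_t=Ke_{wtw^{-1}}$ for all $w\in W$ and $t\in T$;
\item[(c)] the $e_s$ with $s\in S$ span $\widetilde E$. In particular, $\pi$ is an isomorphism if $(v_s)_{s\in S}$ is a basis of $E$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\widetilde E$ be generated by symbols $e_t$, subject to those linear relations among the $v_t$ whose support lies in a line. Then $\pi$ exists and $(e_t)$ is a realization satisfying \eqref{deff}. By \ref{lines}, the rule $e_r\mapsto f_t(r)$ defines a linear form $f_t$ on $\widetilde E$. The map $\rho(t)$ defined by (a) is an involution, and it takes $Ke_r$ to $Ke_{trt}$.

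Let $u=trt$. The map $\rho(t)\rho(r)\rho(t)$ has the form $e\mapsto e+\phi(e)e_u$ with $\phi(e_u)=-2$, and it takes $Ke_x$ to $Ke_{uxu}$ for every $x\in T$. Uniqueness in \eqref{deff} gives $\phi=f_u$, so this map is $\rho(u)$. By \ref{extend}(a), $\rho$ extends to a representation, and (b) holds. The span of the $e_s$ is $W$-stable by (a), so it contains every $e_t$ by (b).
\end{proof}

\begin{corollary}\label{real}
Let $|S|\geq3$, and let $(v_\beta)_{\beta\in\Phi_+}$ be pairwise independent vectors of a real vector space $E$ such that $(v_\alpha)_{\alpha\in\Pi}$ is a basis. Suppose that $v_\gamma\in\R_{\geq0}v_\alpha+\R_{\geq0}v_\beta$ whenever $\gamma$ is between $\alpha$ and $\beta$. Then the rays $\R_{\geq0}v_\beta$ are the rays through the positive roots of a based root datum for $(W,S)$, in the sense of \cite[Section 2]{Dy}.
\end{corollary}

\begin{proof}
Of three coplanar positive roots, one is between the other two. So we have a realization, and \ref{linear} gives a representation of $W$ on $E$. It is faithful by \ref{extend}(b). By induction along the descent used in \ref{discrete}, each $v_\beta$ is a non-negative combination of the basis vectors. Hence each $W$-translate of a basis vector has all its coordinates non-negative or all non-positive. Take linearly independent simple coroots which pair with $E$ by the forms $-f_s$. By \cite[Lemma 2.3(b)]{Dy}, the sign property just proved says that these data form a based root datum.
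\end{proof}

\section{Comparison of lineations and homomorphisms}

\subsection{}
Let $(W,S)$ be irreducible and let $\theta\colon T\to T'$ be a lineation. The unit vectors $v_t=\alpha_{\theta(t)}\in\Phi'$ form a real realization of $T$. We keep the notation of Section 2, write $q(v)=(v,v)$, and set
\[
d_t(r)=f_t(r)+2(v_r,v_t)\qquad(r,t\in T).
\]
Then $d_t(t)=0$, and \eqref{deff} shows that
\begin{equation}\label{defect}
d_t(r)=0\ \Longrightarrow\ \theta(trt)=\theta(t)\theta(r)\theta(t).
\end{equation}
By \ref{lines}, $d_t$ is given on each line $L$ by a linear form on $E_L$, again denoted $d_t$. Expanding \eqref{persp} gives
\begin{equation}\label{qdiff}
q\bigl(g_{t,L}(v)\bigr)-q(v)=f_t(v)\,d_t(v)\qquad(v\in E_L).
\end{equation}

\begin{lemma}\label{limit}
Let $L$ be an infinite line. The accumulation points of $\{\R v_r\mid r\in L\}$ in the projective line of $E_L$ are exactly the points where $q$ vanishes. There is at least one such point.
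\end{lemma}

\begin{proof}
By \ref{discrete} and the equation $q(v_r)=1$, the form $q$ vanishes at every accumulation point. Let $a,b$ be the canonical generators of $L$, and put $\tau=g_{a,L}\,g_{b,L}$. Both factors have determinant $-1$, so $\tau\in\mathrm{SL}(E_L)$. It permutes the points $\R v_r$ as conjugation by $ab$ permutes $L$. In particular, the orbit of $\R v_a$ is infinite.

If $|\tr\tau|<2$, then $\tau$ is conjugate to a rotation of infinite order. This makes $\R v_a$ an accumulation point, which is impossible. If $|\tr\tau|>2$, the orbit accumulates at both eigenlines of $\tau$, and the non-zero form $q$ can vanish at no third point. If $|\tr\tau|=2$, then after a change of sign we have $\tau^nv_a=v_a+n\xi$ for all $n\in\Z$, with $v_a,\xi$ independent. Here $\R\xi$ is an accumulation point, so $q(\xi)=0$. Since
\[
0<q(v_a+n\xi)=1+2n(v_a,\xi)\qquad(n\in\Z),
\]
we get $(v_a,\xi)=0$. So $q$ vanishes only at $\R\xi$.
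\end{proof}

\begin{lemma}\label{spread}
Let $t\in T$, and let $L$ be an infinite line containing a point $r$ with $d_t(r)=0$ and $f_t(r)\neq0$. Then $d_t$ vanishes on $L$.
\end{lemma}

\begin{proof}
The isomorphism $g=g_{t,L}$ takes the points of $L$ onto those of $tLt$, so it matches their accumulation points. By \ref{limit}, the non-zero binary quadratic forms $q\circ g$ and $q$ on $E_L$ have the same non-empty set of projective zeros. Hence they are proportional. By \eqref{qdiff} both take the value $1$ at $v_r$, so they are equal. Thus the product of the linear forms $f_t$ and $d_t$ is zero on $E_L$, and the first factor is not zero.
\end{proof}

\subsection{Proof of Theorem \ref{main}(a)}
Fix $t\in T$. We show that $d_t=0$. Applying \ref{spread} with $r=t$, we see that $d_t$ vanishes on every infinite line through $t$.

Suppose that $(W,S)$ is indefinite, and let $u\in T$. By \ref{far}, choose $r$ such that $rt$ and $ru$ have infinite order. The line through $t$ and $r$ is infinite, so $d_t(r)=0$. Also $f_t(r)\neq0$, because $r$ and $t$ do not commute. Now \ref{spread}, applied to the line through $r$ and $u$, gives $d_t(u)=0$.

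Suppose instead that $\theta$ maps finite lines onto lines, and let $L$ be a finite line through $t$. Both $g_{t,L}$ and the reflection $\theta(t)$ permute the finite set $\{\R v_r\mid r\in L\}$. Their composite $h=\theta(t)\circ g_{t,L}$ is $v\mapsto v-d_t(v)v_t$, and so $h^n(v_r)=v_r-nd_t(r)v_t$. Finiteness forces $d_t(r)=0$ for all $r\in L$. Every point lies on a line through $t$, so again $d_t=0$.

By \eqref{defect} and \ref{extend}, $\theta$ extends to an injective homomorphism, whose image is $H$. The equality $\theta(T)=T'\cap H$ follows from \ref{facts}(a).\qed

\begin{corollary}\label{collineation}
Let $(W,S)$ be irreducible of rank at least three. The collineations $T\to T'$ are exactly the restrictions of the group isomorphisms $W\to W'$ which take $T$ onto $T'$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{main}(a) with \ref{facts}(d).
\end{proof}

\section{Root bases}

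\subsection{}\label{quoted}
We recall some terms from \cite{Dy}. A \emph{quasi-positive system} is a subset $\Psi_+$ of $\Phi$ containing exactly one root from each pair $\pm\alpha$. An element $\alpha$ of $\Psi_+$ is a \emph{simple root}, and $s_\alpha$ is a \emph{simple reflection}, of $\Psi_+$ if $s_\alpha$ permutes $\Psi_+\setminus\{\alpha\}$. The system is \emph{generative} if its simple reflections generate $W$; they then form a set of Coxeter generators. It is an \emph{abstract positive system} if, in addition, it contains every root between two of its elements.

The following two theorems will be used.
\begin{enumerate}
\item[(a)] (Dyer \cite[Theorem 1]{Dy}.) Let $(W,S)$ be irreducible, and let $\Psi_+$ be an abstract positive system with simple roots $\Delta$ and simple reflections $R$. Then $(W,R)$ has the same parabolic subgroups of finite rank as $(W,S)$. Unless the two systems have types $A_\infty$ and $A_{\infty,\infty}$ in some order, they are isomorphic, and $\Delta=\pm\sigma(\Pi)$ with $\sigma$ locally inner. If $S$ is finite, then $\sigma\in W$.
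\item[(b)] (Caprace and M\"uhlherr \cite[Main Result (1.1)]{CMu}.) Let $(W,S)$ be a Coxeter system with $W$ infinite, and let $R\subseteq T$ be a finite set of Coxeter generators of $W$. If $(W,R)$ is irreducible and all entries of its Coxeter matrix are finite, then $R$ is conjugate to $S$.
\end{enumerate}

\subsection{}
Up to and including \ref{criterion}, we fix a Coxeter system $(W,S)$ and a set $R\subseteq T$ of Coxeter generators of $W$. Let $V^R$, $\Phi^R$, $\Phi^R_+$ be the standard objects attached to $(W,R)$, and write $m_{rr'}$ for the order of $rr'$. By \ref{facts}(a) and (d), the two systems have the same reflections and the same lines. We consider the condition
\begin{equation}\tag{P}\label{P}
\gen{r,r'}\text{ is parabolic in }(W,S)\text{ for all }r,r'\in R\text{ with }m_{rr'}=\infty.
\end{equation}
For $J\subseteq R$, a \emph{standard lift} of $J$ is a family $(\beta_r)_{r\in J}$ in $\Phi$ such that $s_{\beta_r}=r$ and $(\beta_r,\beta_{r'})=-\cos(\pi/m_{rr'})$ for all $r,r'\in J$.

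\begin{lemma}\label{between}
Suppose that $\lambda\colon\Phi^R_+\to\Phi$ preserves betweenness and satisfies $s_{\lambda(\gamma)}=s_\gamma$ for all $\gamma$. Then its image $\Psi_+$ is an abstract positive system whose set of simple reflections is $R$.
\end{lemma}

\begin{proof}
Clearly $\Psi_+$ is a quasi-positive system. Let $\alpha$ be a simple root of $(W,R)$ and let $\beta\in\Phi^R_+\setminus\{\alpha\}$. We claim that $\lambda(s_\alpha\beta)=s_\alpha\lambda(\beta)$. The two sides agree up to sign. If $s_\alpha$ and $s_\beta$ commute, both equal $\lambda(\beta)$. Otherwise, interchanging $\beta$ and $s_\alpha\beta$ if necessary, we may assume that $s_\alpha\beta$ is between $\alpha$ and $\beta$. In the basis $\lambda(\alpha),\lambda(\beta)$, the coefficient of $\lambda(\beta)$ is then non-negative on the left and equal to $1$ on the right. The claim follows.

So each element of $R$ is a simple reflection of $\Psi_+$, and $\Psi_+$ is generative. There are no other simple reflections, since a set of Coxeter generators is a minimal generating set.

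Finally, let $L$ be a line. The roots of $\Phi^R_+$ belonging to $L$ all lie between two of them, say $\alpha$ and $\beta$. So the roots of $\Psi_+$ belonging to $L$ lie in the pointed cone $C$ spanned by $\lambda(\alpha)$ and $\lambda(\beta)$. The other roots of $\Phi$ in this plane lie in $-C$. Hence $\Psi_+$ meets the plane in $\Phi\cap C$, which is closed under betweenness.
\end{proof}

\begin{lemma}\label{isometry}
Let $(\beta_r)$ be a standard lift of $R$, and let $\lambda\colon V^R\to V$ be the linear map taking the simple root of $r$ to $\beta_r$. Then $\lambda$ is a bijective, $W$-equivariant isometry. It takes $\Phi^R$ onto $\Phi$, and $s_{\lambda(\gamma)}=s_\gamma$ for all $\gamma\in\Phi^R$.
\end{lemma}

\begin{proof}
The map $\lambda$ preserves the forms, so it commutes with each $r\in R$ and is equivariant. It therefore takes the two roots of each $t\in T$ in $\Phi^R$ to the two roots of $t$ in $\Phi$, and gives a bijection $\Phi^R\to\Phi$. Let $\lambda'\colon V\to V^R$ be the linear map which agrees on $\Pi$ with the inverse bijection. It also preserves the forms, so it commutes with each $s\in S$ and takes $\Phi$ into $\Phi^R$. Since $\lambda\lambda'=1$, the map $\lambda'\lambda$ fixes the spanning set $\Phi^R$ pointwise.
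\end{proof}

\begin{lemma}\label{filling}
Suppose that $W$ is infinite, that $(W,R)$ is irreducible of finite rank at least three, and that \eqref{P} holds. Then $R$ is conjugate to $S$.
\end{lemma}

\begin{proof}
By \ref{facts}(a), $S$ is finite. Let $r,r'\in R$ with $m_{rr'}=\infty$. By \eqref{P} and \ref{facts}(a), we have $\gen{r,r'}=w\gen{s,s'}w^{-1}$ for some $w\in W$ and $s,s'\in S$ with $m_{ss'}=\infty$. An infinite dihedral group has only one cyclic subgroup of index two, so $rr'=w(ss')^{\pm1}w^{-1}$. Let $\mathcal P$ be the set of pairs $\{s,s'\}$ which arise in this way.

For $N\geq7$, let $W_N$ be the quotient of $W$ by the normal closure of all the elements $(rr')^N$ with $r,r'\in R$ and $m_{rr'}=\infty$. This group has two Coxeter presentations. One is obtained from that of $(W,R)$ by replacing every label $\infty$ by $N$. The other is obtained from that of $(W,S)$ by replacing the labels of the pairs in $\mathcal P$ by $N$. The first has a connected graph and no label $\infty$. Moreover $W_N$ is infinite: either $W_N=W$, or that graph has at least three vertices and a label $N\geq7$. By \ref{quoted}(b), the images of $R$ and $S$ are conjugate in $W_N$.

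Regard the standard representation of $(W_N,S)$ as acting on the fixed space $V$, with form $(\ ,\ )_N$. As $N\to\infty$, this form and the matrices of the elements of $S$ converge to those for $(W,S)$. For each $r\in R$, fix an expression $\alpha_r=s_1\cdots s_k(\alpha)$ with $s_i\in S$ and $\alpha\in\Pi$. Let $\alpha_r^N$ be the value of the same expression for $(W_N,S)$. It is a root of the image of $r$, and $\alpha_r^N\to\alpha_r$.

Conjugacy in $W_N$ provides signs $\epsilon_r^N$ such that
\[
(\epsilon_r^N\alpha_r^N,\ \epsilon_{r'}^N\alpha_{r'}^N)_N=
\begin{cases}
-\cos(\pi/m_{rr'}),&m_{rr'}<\infty,\\
-\cos(\pi/N),&m_{rr'}=\infty.
\end{cases}
\]
Some family of signs $(\epsilon_r)$ occurs for infinitely many $N$. In the limit, $(\epsilon_r\alpha_r)$ is a standard lift of $R$. By \ref{isometry} and \ref{between}, $R$ is the set of simple reflections of an abstract positive system. Now apply \ref{quoted}(a).
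\end{proof}

\begin{theorem}\label{criterion}
Let $(W,R)$ be irreducible, of any rank at least three, and not of type $H_3$ or $H_4$. Then $R$ has a standard lift iff \eqref{P} holds.
\end{theorem}

\begin{proof}
A standard lift gives \eqref{P} by \ref{isometry}, \ref{between} and \ref{quoted}(a). Conversely, assume \eqref{P}.

Suppose first that every finite subset of $R$ generates a finite group. By the classification, the Coxeter graph of $(W,R)$ is a tree, and $m_{rr'}\leq4$ for all $r,r'$. For these orders one necessarily has $(\alpha_r,\alpha_{r'})=\pm\cos(\pi/m_{rr'})$. Choosing signs successively along the tree gives a standard lift.

Otherwise, fix $r_0\in R$. Consider the finite connected subsets $J$ of $R$ such that $r_0\in J$, $|J|\geq3$, and $G=\gen{J}$ is infinite. They form a directed family with union $R$. We show that each of them has a standard lift.

Let $r,r'\in J$ with $m_{rr'}=\infty$, and write $\gen{r,r'}=w\gen{s,s'}w^{-1}$ with $s,s'\in S$. By \ref{facts}(b), $s$ and $s'$ belong to $\chi(w^{-1}Gw)$, and hence $\gen{r,r'}$ is parabolic in $(G,\chi(G))$. So \ref{filling} applies to $(G,\chi(G))$ and $J$, and gives $J=x\chi(G)x^{-1}$ for some $x\in G$. By \ref{facts}(b), the roots $x(\alpha_t)$ with $t\in\chi(G)$ have the required inner products for pairs with finite label, and inner products at most $-1$ for the other pairs. Each pair of the second kind is conjugate to a pair of roots of an infinite standard parabolic subgroup of rank two. All inner products of roots of such a subgroup are $\pm1$. So we have a standard lift of $J$.

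Since $J$ is connected, its standard lift is unique up to a common sign. Normalize it by $\beta_{r_0}=\alpha_{r_0}$. The lifts for the various $J$ are then compatible, and their union is a standard lift of $R$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(b) and (c)}
By part (a), $R=\theta(S)$ is a set of Coxeter generators of $H$ consisting of reflections of $(H,\chi(H))$, and the latter system is irreducible. Use $\theta$ to identify $(W,S)$ with $(H,R)$, and use \ref{facts}(c) to identify the roots of $H$ in $\Phi'$ with $\Phi_H$. Then (i) is condition \eqref{P}, so it implies (ii) by \ref{criterion} and \ref{isometry}. A linear map preserves betweenness, so (ii) implies (iii). Next, (iii) implies (i) by \ref{between} and \ref{quoted}(a). Finally, if (ii) holds, then $\lambda(\Phi_+)$ is an abstract positive system of $\Phi_H$ with simple roots $\lambda(\Pi)$, and \ref{quoted}(a) gives (c).\qed

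\medskip
We can now say when the closure hypothesis in Dyer's theorem may be dispensed with, up to the sign changes of \cite[Example 1.28]{Dy}.

\begin{corollary}
Let $\Psi_+$ be a generative quasi-positive system of $\Phi$ with simple reflections $R$, where $(W,R)$ is as in \textup{\ref{criterion}}. Then \eqref{P} holds iff $\Psi_+$ becomes an abstract positive system when the signs of its roots are changed over some union of conjugacy classes of reflections. In particular, this is always possible if $(W,R)$ has no infinite bonds.
\end{corollary}

\begin{proof}
Such sign changes do not alter the set of simple reflections, so one implication follows from \ref{quoted}(a). Assume \eqref{P}. By \ref{criterion}, \ref{isometry} and \ref{between}, there is an abstract positive system $\Psi'_+$ with simple reflections $R$. For $r\in R$ and $t\in T\setminus\{r\}$, the reflection $r$ takes the root of $t$ in either system to the root of $rtr$ in the same system. So the set of reflections over which $\Psi_+$ and $\Psi'_+$ differ is closed under conjugation.
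\end{proof}

\appendix
\section{Limits of rigidity}

\begin{example}
The alternative assumed in Theorem \ref{main} cannot be dropped. Take the roots $e_i-e_j$ ($0\leq i\neq j\leq n$) of type $A_n$, with $n\geq3$. The linear map which kills $e_0$ and fixes the other $e_i$ takes them injectively to roots of type $B_n$, and gives a lineation. The reflections in $e_1-e_0$ and $e_1-e_2$ have product of order $3$, while their images have product of order $4$. So this lineation does not extend to a homomorphism. The same construction works for $A_\infty$. Applied to the roots $e_i-e_j+k\delta$, it works for $\widetilde A_n$ with $n\geq2$. We have not determined exactly which of the remaining systems that are not indefinite admit such lineations.

The other exclusions are also needed. In rank two, every permutation of $T$ is a collineation. In types $H_3$ and $H_4$, Galois conjugation yields a collineation which interchanges the angles $\pi/5$ and $2\pi/5$ between root lines \cite[Section 2]{DFT}. It satisfies condition (i) of Theorem \ref{main}(b) but not (ii).
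\end{example}

\begin{example}\label{exDFT}
Let $S=\{s_1,s_2,s_3,s_4\}$, with all bonds infinite and simple roots $\alpha_1,\dots,\alpha_4$. The reflections $s_is_js_i$ with $i\in\{1,2\}$ and $j\in\{3,4\}$ have the linearly dependent roots
\[
\alpha_3+2\alpha_1,\qquad\alpha_4+2\alpha_1,\qquad\alpha_3+2\alpha_2,\qquad\alpha_4+2\alpha_2.
\]
The automorphism of $W$ which fixes $s_1,s_2,s_3$ and sends $s_4$ to $s_1s_4s_1$ induces a collineation. The images of the four reflections have the linearly independent roots
\[
\alpha_3+2\alpha_1,\qquad\alpha_4,\qquad\alpha_3+2\alpha_2,\qquad\alpha_4+2\alpha_1+6\alpha_2.
\]
So a permutation preserving the three-element circuits of the root matroid need not preserve the matroid. This answers the question of \cite[Remark 1.3]{DFT} in the negative. Corollary \ref{collineation} is the form in which the results of that paper do extend.
\end{example}

\begin{example}
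Without condition (i), the isomorphism in Theorem \ref{main}(c) can fail, even for a map preserving all linear dependences in suitable real root systems. We use M\"uhlherr's example \cite{Mu}. Let $S=\{a,s,t,b\}$, with $m_{as}=m_{st}=m_{tb}=3$ and the other bonds infinite. Put $w=sts$ and $b'=wbw$. Then $R=\{a,s,t,b'\}$ is a set of Coxeter generators with $m_{as}=m_{st}=m_{sb'}=3$ and the other bonds infinite. Thus $(W,R)\not\cong(W,S)$.

Let $K=\mathbb Q(x,y,z)$, with $x,y,z$ indeterminates. Give the $K$-space with basis $e_a,e_s,e_t,e_b$ the symmetric form with diagonal entries $2$, entries $-1$ at the bonds labelled $3$, and
\[
\gen{e_a,e_t}=x,\qquad\gen{e_s,e_b}=y,\qquad\gen{e_a,e_b}=z.
\]
The group $W$ acts on this space by reflections. The vector $e_{b'}=-w(e_b)=-e_b+(y-1)(e_s+e_t)$ satisfies
\[
\gen{e_s,e_{b'}}=-1,\qquad\gen{e_t,e_{b'}}=y,\qquad\gen{e_a,e_{b'}}=z',
\]
where $z'=(x-1)(y-1)-z$. Note that $K=\mathbb Q(x,y,z')$. Embed $K$ in $\R$ once with $x,y,z<-2$, and once with $x,y,z'<-2$. This gives real root systems, in the sense of \cite{HRT} and \cite{Dy}, for $(W,S)$ and for $(W,R)$ respectively. Both arise from one configuration over $K$, so they define the same matroid on $T$.

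We do not know whether two non-isomorphic irreducible Coxeter systems of finite rank can have \emph{standard} root systems with isomorphic matroids.
\end{example}

\end{document}
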